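\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{firstmain}{Theorem~\ref{thm:orbits}}
\newtheorem*{secondmain}{Theorem~\ref{thm:groups}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fgr}[1]{[#1\mkern1.5mu]}
\newcommand{\lfgr}[1]{[#1\mkern1.5mu]_{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Belinskaya's theorem for flows]{A short proof of Belinskaya's theorem \\ for measure-preserving flows}
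\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Slutsky proved that the \(\LL^{1}\) full group of a free ergodic measure-preserving flow, regarded
  as an abstract group, determines the flow up to conjugacy and a scalar time change.  We give a
  short proof of this theorem and of its one-sided version for flows with common orbits.  The scalar
  is the mean displacement of the time-one map, and the conjugacy is given by a single integral.

  The main observation is that the ergodic theorem for cocycles supplies the scalar, its sign, and
  the commensuration of half-orbits all at once.  Beyond basic measure theory, we use only
  Birkhoff's theorem and, to pass from groups to spaces, Fremlin's reconstruction theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The orbits of an ergodic system say little about its dynamics until one also records distances along
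them.  By Dye's theorem~\cite{Dye}, all free ergodic measure-preserving \(\Z\)-actions on a standard
probability space \((X,\mu)\) are orbit equivalent.  Belinskaya~\cite{Bel} showed that an orbit
equivalence with an integrable cocycle exists only if the two actions are conjugate up to a reversal
of time.

Le Ma\^{\i}tre~\cite{LM} expressed this rigidity algebraically by means of \(\LL^{1}\) full groups,
and Le Ma\^{\i}tre and Slutsky~\cite{LMS} developed the corresponding theory for flows.  Let \(\F\)
be a free measure-preserving flow on \((X,\mu)\), written \((x,r) \mapsto x+r\).  Its full group
\(\fgr{\F}\) is the group of those \(T \in \Aut(X,\mu)\) that have the form \(Tx = x+\rho_{T}(x)\)
almost everywhere.  Requiring \(\rho_{T}\) to be integrable defines the \(\LL^{1}\) full group
\(\lfgr{\F}\).  For \(\alpha \ne 0\), neither group changes when \(\F\) is replaced by the rescaled
flow \(\F \circ m_{\alpha} : (x,r) \mapsto x+\alpha r\).

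Answering a question of~\cite{LMS}, Slutsky~\cite[Thms.~3.1 and~3.3]{Slu} proved that rescaling is
the only ambiguity.  The purpose of this note is to give a simpler proof of his two theorems.  Below,
\(\F \le G\) means that the group \(G\) contains all time maps of \(\F\).

\begin{firstmain}
  Let \(\F\) and \(\F' = (T_{t})_{t \in \R}\) be free ergodic measure-preserving flows on
  \((X,\mu)\) that have the same orbits, or merely satisfy \(\F \le \fgr{\F'}\).  If
  \(\F' \le \lfgr{\F}\), then \(\alpha = \int_{X} \rho_{T_{1}}\,d\mu\) is nonzero, and \(\F'\) is
  conjugate to \(\F \circ m_{\alpha}\) by an element of \(\fgr{\F}\).
\end{firstmain}

\begin{secondmain}
  Let \(\F_{1}\) and \(\F_{2}\) be free ergodic measure-preserving flows on standard probability
  spaces \((X_{1},\mu_{1})\) and \((X_{2},\mu_{2})\).  If the abstract groups \(\lfgr{\F_{1}}\) and
  \(\lfgr{\F_{2}}\) are isomorphic, then \(\F_{2}\) is conjugate to \(\F_{1} \circ m_{\alpha}\) for
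  some \(\alpha \ne 0\).
\end{secondmain}

The proof in~\cite{Slu}, the only earlier one we know of, follows Katznelson's approach to
Belinskaya's theorem~\cite[Appendix~A]{CJLT}.  Its aim is to show that the half-orbits of the two
flows are commensurate, that is, differ by a set of finite measure.  It first matches the orbit
measures using~\cite[Prop.~4.13]{LMS} and expresses the \(\LL^{1}\) norm through half-orbits
using~\cite[Prop.~6.8]{LMS}.  Its main step sorts the almost translation-invariant subsets of \(\R\)
into four commensuration classes.  Two classes are then ruled out, the choice between the other two
is shown to be orbit invariant, and the conjugacy is obtained from Katznelson's criterion for
flows~\cite[Thm.~10.9]{LMS}.

We reach commensuration by a different route, which needs neither the norm formula nor the
classification and its cases.  Write \(T_{t}x = x+\rho_{t}(x)\).  By the ergodic theorem,
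\(\rho_{t}(x)/t\) is close to \(\alpha\) outside a set of times of finite measure.  Since
\(t \mapsto \rho_{t}(x)\) scales Lebesgue measure, \(\alpha\) cannot vanish, and so
\(\rho_{t}(x)/\alpha\) has the sign of \(t\) outside such a set.  The conjugacy is then
\[x \longmapsto x + \alpha \int_{\R}
  \Bigl(\1_{[0,\infty)}\bigl(\rho_{t}(x)/\alpha\bigr) - \1_{[0,\infty)}(t)\Bigr)\,dt,\]
as we check directly.  No result of~\cite{LMS} or~\cite{Slu} is assumed.

Several ingredients are known, although we prove them all.  Lemma~\ref{lem:ergodic} is a form of a
theorem of Lipatov~\cite{Lip}, who was addressing a question of Oseledets.  The proportionality of
orbit measures in Lemma~\ref{lem:measures} comes from~\cite{LMS}; our proof, by permuting three
points of an orbit, is modeled on the classical Fubini argument for the uniqueness of Haar measure.
The integral above is a continuous form of Katznelson's idea of balancing two half-orbits, which was
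carried over to flows in~\cite[Thm.~10.9]{LMS}.  The use of Fremlin's theorem follows~\cite{LM}
and~\cite[Prop.~4.21]{LMS}.  Our contribution is to recognize that Lipatov's theorem settles the
commensuration problem, and to reduce the remaining steps to short direct arguments.

\section{A commensuration criterion for cocycles}
\label{sec:cocycles}

Flows are Borel actions of \(\R\), and \(\lambda\) is Lebesgue measure.  We use Fubini's theorem
without comment in the following form: if a Borel condition on \((t,x)\) holds almost everywhere for
each fixed \(t\), then for almost every \(x\) it holds for almost every \(t\).

Let \((T_{t})\) be an ergodic measure-preserving flow on \((X,\mu)\).  Birkhoff's theorem states
that, for \(f \in \LL^{1}(\mu)\), the averages \(\frac{1}{t}\int_{0}^{t} f(T_{s}x)\,ds\) converge
almost everywhere to \(\int_{X} f\,d\mu\) as \(t \to \pm\infty\).  An \emph{integrable cocycle} is a
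real-valued Borel function \((t,x) \mapsto \rho_{t}(x)\) such that every \(\rho_{t}\) is integrable
and, for all \(s,t \in \R\),
\begin{equation}
  \label{eq:cocycle}
  \rho_{s+t} = \rho_{s} + \rho_{t} \circ T_{s} \quad \text{almost everywhere.}
\end{equation}

In discrete time, \(\rho_{n}\) is an ergodic sum of \(\rho_{1}\), so \(\rho_{n}(x)/n\) is close to
the mean of \(\rho_{1}\) for all but finitely many \(n\).  In continuous time, \(\rho_{t}(x)\) may be
unbounded on every interval of times.  Still, the statement survives once ``finitely many'' is read
as ``of finite measure''.

\begin{lemma}[cf.~Lipatov~\cite{Lip}]
  \label{lem:ergodic}
  Let \(\rho\) be an integrable cocycle, and put \(\alpha = \int_{X} \rho_{1}\,d\mu\).  For almost
  every \(x\) and every \(\eps > 0\), the set
  \[E_{\eps}(x) = \{t \in \R : \abs{\rho_{t}(x) - \alpha t} \ge \eps\abs{t}\}\]
  has finite measure.
\end{lemma}

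\begin{proof}
  The function \(N(t) = \norm{\rho_{t}}_{1}\) is finite, measurable, and subadditive.  It is a
  classical fact, also used in~\cite{Slu}, that such a function is locally bounded.  To see this,
  take \(K\) so large that \(\{s \in [-1,1] : N(s) > K\}\) has measure less than \(1/2\).  For each
  \(t \in [0,1]\), some \(s \in [0,1]\) has both \(N(s) \le K\) and \(N(t-s) \le K\).  Hence
  \(N(n+t) \le N(n)+2K\) for all \(n \in \Z\).

  It follows that \(s \mapsto \rho_{s}(x)\) is locally integrable for almost every \(x\), and that
  \(g = \int_{0}^{1} \rho_{s}\,ds\) lies in \(\LL^{1}(\mu)\).  For each \(t\), two applications
  of~\eqref{eq:cocycle} give, almost everywhere,
  \[\rho_{t} + g \circ T_{t} - g
    = \int_{t}^{t+1} \rho_{s}\,ds - \int_{0}^{1} \rho_{s}\,ds
    = \int_{0}^{t} (\rho_{s+1} - \rho_{s})\,ds
    = \int_{0}^{t} \rho_{1} \circ T_{s}\,ds.\]
  At almost every \(x\), the right side is \(\alpha t + o(\abs{t})\) by Birkhoff's theorem.  Thus,
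  apart from a bounded set and a null set, \(E_{\eps}(x)\) is contained in
  \(\{t : \abs{g(T_{t}x)} \ge \eps\abs{t}/2\}\).  The latter set has finite measure for almost every
  \(x\), because
  \[\int_{X} \lambda\{t : \abs{g(T_{t}x)} \ge \eps\abs{t}/2\}\,d\mu(x)
    = \int_{\R} \mu\{\abs{g} \ge \eps\abs{t}/2\}\,dt = \frac{4\norm{g}_{1}}{\eps}.\]
  Letting \(\eps\) run through the positive rationals completes the proof.
\end{proof}

The cocycles of Section~\ref{sec:flows} also scale Lebesgue measure, and for these the lemma gives
commensuration with a half-line.

\begin{corollary}
  \label{cor:commensuration}
  In the setting of Lemma~\ref{lem:ergodic}, suppose that for almost every \(x\) the map
  \(t \mapsto \rho_{t}(x)\) pushes \(\lambda\) forward to \(\lambda/c(x)\), where
  \(0 < c(x) < \infty\).  Then \(\alpha \ne 0\), and for almost every \(x\) we have
  \(c(x) = \abs{\alpha}\) and the set \(\{t : \rho_{t}(x)/\alpha \ge 0\}\) is commensurate with
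  \([0,\infty)\).
\end{corollary}

\begin{proof}
  The set \(\{t : \abs{\rho_{t}(x)} \le L\}\) has measure \(2L/c(x)\), while outside
  \(E_{\eps}(x)\)
  \[(\abs{\alpha}-\eps)\abs{t} \le \abs{\rho_{t}(x)} \le (\abs{\alpha}+\eps)\abs{t}.\]
  The upper bound gives \(2L/(\abs{\alpha}+\eps) \le 2L/c(x) + \lambda(E_{\eps}(x))\).  Letting
  \(L \to \infty\) and then \(\eps \to 0\), we get \(\abs{\alpha} \ge c(x) > 0\).  For
  \(\eps < \abs{\alpha}\), the lower bound gives
  \(2L/c(x) \le 2L/(\abs{\alpha}-\eps) + \lambda(E_{\eps}(x))\), and hence
  \(c(x) \ge \abs{\alpha}\).  Finally, \(\rho_{t}(x)/\alpha\) and \(t\) have the same sign outside
  \(E_{\abs{\alpha}}(x)\).
\end{proof}

\section{Belinskaya's theorem for flows}
\label{sec:flows}

A flow is called free if it acts freely on an invariant conull Borel set.  Let \(\F\) and \(\F'\) be
free measure-preserving flows on \((X,\mu)\), written \(x+r\) and \(T_{t}x\), respectively.  Their
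\emph{orbit measures} \(\lambda_{x}\) and \(\lambda'_{x}\) are the images of \(\lambda\) under
\(r \mapsto x+r\) and \(t \mapsto T_{t}x\).  By translation invariance, \(\lambda_{x}\) depends only
on the \(\F\)-orbit of \(x\), and \(\lambda'_{x}\) only on its \(\F'\)-orbit.

\begin{lemma}[cf.~\cite{LMS}]
  \label{lem:measures}
  If \(\F \le \fgr{\F'}\) and \(\F' \le \fgr{\F}\), then for almost every \(x\) there is
  \(c(x) \in (0,\infty)\) such that \(\lambda_{x} = c(x)\lambda'_{x}\).
\end{lemma}

\begin{proof}
  Let \(M\) be the image of \(\mu \times \lambda \times \lambda\) under
  \((x,r,t) \mapsto (x, x+r, T_{t}x)\).  For Borel \(f \ge 0\),
  \[\int_{X^{3}} f\,dM = \int_{\R}\int_{X}\int_{X} f(x,x+r,z)\,d\lambda'_{x}(z)\,d\mu(x)\,dr.\]
  Substitute \(x-r\) for \(x\), and then \(-r\) for \(r\).  Since \(\F\) preserves \(\mu\), and
  \(\lambda'_{x-r} = \lambda'_{x}\) almost everywhere for each \(r\), this shows that \(M\) is
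  invariant under exchanging the first and second coordinates.  With the roles of the flows
  reversed, the same holds for the first and third.  These two transpositions generate all
  permutations, so \(M\) is also invariant under exchanging the second and third coordinates.

  Apply this last symmetry to the set
  \[\{(x,y,z) : x \in B,\ y \in x+I,\ z \in T_{[0,1]}x\},\]
  where \(I\) is a bounded interval and \(B\) is a Borel set of points at which both flows are free.
  Writing \(c(x) = \lambda_{x}(T_{[0,1]}x)\), with the convention \(0 \cdot \infty = 0\), we obtain
  \[\mu(B)\lambda(I) = \int_{B} c(x)\,\lambda'_{x}(x+I)\,d\mu(x).\]
  As \(B\) is arbitrary, almost every \(x\) satisfies \(c(x)\lambda'_{x}(x+I) = \lambda(I)\) for all
  \(I\) with rational endpoints.  Hence \(0 < c(x) < \infty\), and \(c(x)\lambda'_{x}\) agrees with
  \(\lambda_{x}\) on \(x+\R\).  Both measures vanish outside this orbit, since \(T_{t}x \in x+\R\)
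  for almost every \(t\).
\end{proof}

\begin{theorem}
  \label{thm:orbits}
  Let \(\F\) and \(\F' = (T_{t})_{t \in \R}\) be free ergodic measure-preserving flows on
  \((X,\mu)\) that have the same orbits, or merely satisfy \(\F \le \fgr{\F'}\).  If
  \(\F' \le \lfgr{\F}\), then \(\alpha = \int_{X} \rho_{T_{1}}\,d\mu\) is nonzero, and \(\F'\) is
  conjugate to \(\F \circ m_{\alpha}\) by an element of \(\fgr{\F}\).
\end{theorem}

\begin{proof}
  Define \(\rho_{t}(x)\) by \(T_{t}x = x+\rho_{t}(x)\) when this equation has a unique solution, and
  put \(\rho_{t}(x) = 0\) otherwise.  Then \(\rho\) is an integrable cocycle over \(\F'\).  By
  Lemma~\ref{lem:measures}, for almost every \(x\) and all Borel \(I \subseteq \R\),
  \[\lambda\{t : \rho_{t}(x) \in I\} = \lambda'_{x}(x+I) = \lambda(I)/c(x).\]
  Corollary~\ref{cor:commensuration} therefore gives \(\alpha \ne 0\) and \(c(x) = \abs{\alpha}\).
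  Passing from \(\F\) to \(\F \circ m_{\alpha}\) divides \(\rho\) by \(\alpha\) and \(\lambda_{x}\)
  by \(\abs{\alpha}\).  We may thus assume that \(\alpha = 1\) and that, for almost every \(x\),
  \(\lambda_{x} = \lambda'_{x}\) and the map \(t \mapsto \rho_{t}(x)\) preserves \(\lambda\).

  Let \(H = \1_{[0,\infty)}\), and set
  \[h(x) = \int_{\R} \bigl(H(\rho_{t}(x)) - H(t)\bigr)\,dt, \qquad Sx = x+h(x).\]
  By Corollary~\ref{cor:commensuration}, the integral converges absolutely for almost every \(x\);
  put \(h = 0\) elsewhere.  We claim that the Borel map \(S\) is the required conjugacy.

  \smallskip
  \emph{\(S\) intertwines the flows.}  Fix \(s \in \R\).  For almost every \(x\),
  Equation~\eqref{eq:cocycle} and a shift of the variable \(t\) give
  \(h(T_{s}x) = \int_{\R} \bigl(H(\rho_{t}(x)-\rho_{s}(x)) - H(t-s)\bigr)\,dt\).  Consequently,
  \begin{align*}
    h(T_{s}x) - h(x)
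    &= \int_{\R} \bigl(H(t) - H(t-s)\bigr)\,dt
      - \int_{\R} \bigl(H(\rho_{t}(x)) - H(\rho_{t}(x)-\rho_{s}(x))\bigr)\,dt \\
    &= s - \rho_{s}(x).
  \end{align*}
  Both integrals are evaluated by \(\int_{\R} (H(r)-H(r-a))\,dr = a\), the second after the
  measure-preserving substitution \(r = \rho_{t}(x)\).  Therefore
  \begin{equation}
    \label{eq:intertwine}
    ST_{s}x = x + \rho_{s}(x) + h(T_{s}x) = Sx + s \quad \text{for almost every \(x\).}
  \end{equation}
  Choose a conull Borel set \(Y\) such that, for each \(x \in Y\), the flow \(\F\) is free at \(x\),
  \(\lambda_{x} = \lambda'_{x}\), and \(ST_{s}x = Sx+s\) for almost every \(s\).

  \smallskip
  \emph{\(S\) preserves \(\mu\).}  Let \(B \subseteq X\) be Borel.  By Birkhoff's theorem, the
  \(\F\)-orbit of almost every \(x \in Y\) visits \(B\) with frequency \(\mu(B)\).  The point \(Sx\)
  lies on that same orbit, so
  \[\frac{1}{L}\int_{0}^{L} \1_{B}(ST_{s}x)\,ds = \frac{1}{L}\int_{0}^{L} \1_{B}(Sx+s)\,ds
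    \longrightarrow \mu(B) \quad \text{as } L \to \infty.\]
  For every \(L\), the left side has integral \(\mu(S^{-1}B)\) over \(X\).  Bounded convergence
  gives \(\mu(S^{-1}B) = \mu(B)\).

  \smallskip
  \emph{\(S\) is injective on \(Y\).}  Suppose that \(x,y \in Y\) and \(Sx = Sy\).  Then \(x\) and
  \(y\) lie on one \(\F\)-orbit, so \(\lambda'_{x} = \lambda_{x} = \lambda_{y} = \lambda'_{y}\), and
  hence \(y = T_{u}x\) for some \(u\).  For almost every \(s\),
  \[Sx+s+u = ST_{s+u}x = ST_{s}y = Sy+s = Sx+s.\]
  Freeness forces \(u = 0\), that is, \(x = y\).

  \smallskip
  A measure-preserving Borel map that is injective on a conull Borel set is invertible modulo null
  sets.  Thus \(S \in \fgr{\F}\), and~\eqref{eq:intertwine} says that \(S\) conjugates \(\F'\) to
  \(\F\).
\end{proof}

\begin{remark}
  \label{rem:nonergodic}
  For flows with the same orbits, this proof also yields the nonergodic statement
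  of~\cite[Rem.~3.2]{Slu}.  The constants \(\alpha\) and \(\mu(B)\) in the two applications of
  Birkhoff's theorem become the conditional expectations of \(\rho_{1}\) and \(\1_{B}\) with respect
  to the invariant sets.  Both are constant along orbits, and the argument shows that
  \(\alpha(x) \ne 0\) almost everywhere and that \(\F'\) is conjugate to the flow
  \((x,r) \mapsto x+\alpha(x)r\).
\end{remark}

It remains to pass from groups to spaces.  A subgroup of \(\Aut(X,\mu)\) has \emph{many involutions}
if every set of positive measure contains the support of a nontrivial involution from that subgroup.
For standard probability spaces, Fremlin's theorem~\cite[384D]{Fre} reads as follows (see
also~\cite[Sec.~3]{LM}).  If two groups \(G_{i} \le \Aut(X_{i},\mu_{i})\), \(i = 1,2\), have many
involutions, then every isomorphism \(G_{1} \to G_{2}\) has the form
\(U \mapsto \theta U\theta^{-1}\), where \(\theta : X_{1} \to X_{2}\) is a Borel bijection with
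\(\theta_{*}\mu_{1}\) equivalent to \(\mu_{2}\).

\begin{theorem}
  \label{thm:groups}
  Let \(\F_{1}\) and \(\F_{2}\) be free ergodic measure-preserving flows on standard probability
  spaces \((X_{1},\mu_{1})\) and \((X_{2},\mu_{2})\).  If the abstract groups \(\lfgr{\F_{1}}\) and
  \(\lfgr{\F_{2}}\) are isomorphic, then \(\F_{2}\) is conjugate to \(\F_{1} \circ m_{\alpha}\) for
  some \(\alpha \ne 0\).
\end{theorem}

\begin{proof}
  The \(\LL^{1}\) full group of a free flow has many involutions.  Indeed, if \(B\) has positive
  measure, then so does \(B \cap (B-r)\) for some small \(r > 0\).  Since \(x+r \ne x\) almost
  everywhere, this intersection contains a Borel set \(C\) of positive measure that is disjoint from
  \(C+r\).  Exchanging \(C\) and \(C+r\) by the translations \(\pm r\) defines an involution that is
  supported in \(B\) and has bounded displacement.

  Fremlin's theorem now provides \(\theta\) with
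  \(\theta\lfgr{\F_{1}}\theta^{-1} = \lfgr{\F_{2}}\).  The measure \(\theta_{*}\mu_{1}\) is
  invariant under \(\F_{2} \le \lfgr{\F_{2}}\), so its density with respect to \(\mu_{2}\) equals
  \(1\) by ergodicity.  Thus \(\theta\F_{1}\theta^{-1}\) and \(\F_{2}\) are free ergodic
  measure-preserving flows on \((X_{2},\mu_{2})\) with the same \(\LL^{1}\) full group.  This group
  contains both flows, and Theorem~\ref{thm:orbits} applies.
\end{proof}

\end{document}
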